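\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Fib}{\operatorname{Fib}}

\begin{document}
\title[Highly transitive actions of field automorphism groups]
{Maximal open subgroups and highly transitive actions
of field automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F|k$ be an extension of algebraically closed fields of characteristic
zero, of finite transcendence degree $n\ge1$. Denote by $G$ its automorphism
group and by $\kappa$ the cardinality of $k$. We
\begin{itemize}
\item construct $2^\kappa$ pairwise non-isomorphic faithful highly transitive
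actions of $G$ with open stabilizers;
\item deduce that $G$ has exactly $2^\kappa$ conjugacy classes of maximal open
subgroups, which answers a question of Rovinsky;
\item show that every compact open subgroup of $G$, and more generally every
open subgroup of a compactly generated open subgroup, is the intersection of
two maximal open subgroups.
\end{itemize}
This is in contrast with the case of countably infinite transcendence degree,
where each maximal open subgroup is the stabilizer of an algebraically closed
subfield.
\end{abstract}
\maketitle

Let $k\subset F$ be algebraically closed fields of characteristic zero. For an
intermediate field $L$ write $G_{F|L}$ for the group of automorphisms of $F$
over $L$, and $G_{\{F,L\}|k}$ for the group of $k$-automorphisms of $F$
preserving $L$. The groups $G_{F|L}$ with $L|k$ finitely generated are basic
neighbourhoods of the identity in $G=G_{F|k}$.

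A $G$-set is {\sl smooth} if its stabilizers are open. Thus to know the maximal
open subgroups of $G$ is to know the primitive smooth $G$-sets. (`Maximal'
always means maximal among proper subgroups.) Rovinsky \cite{max} found them all
when $n={\rm tr.deg}(F|k)$ is countably infinite. For finite $n$ he found two
series and asked whether there are others. We show that there are as many
others as cardinality allows.

The results are stated in \S\ref{s-open}. In \S\ref{s-proj} we attach to a
`small' open subgroup $P\subset G$ a finite morphism $f$ to ${\mathbb P}^n$ in
general position with respect to $P$. Its inertia groups are studied in
\S\ref{s-val}. They are used in \S\ref{s-paths} to prove that $P$ and the
fibres of $f$ generate a graph without cycles. In \S\ref{s-max} this allows us
to extend partial bijections of coset spaces, one at a time, to elements of $G$.

\section{Open subgroups of $G$}\label{s-open}

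Let $G^\circ$ be the subgroup generated by the compact subgroups of $G$. If
$n<\infty$ then $G$ is locally compact, and its compact open subgroups are the
groups $G_{F|K}$ with $K|k$ finitely generated and $\overline K=F$. In this case
$G^\circ$ is an open normal subgroup, contained in the kernel of the modulus
$\chi:G\to{\mathbb Q}^\times_+$, which is surjective.

\begin{theorem}[Rovinsky]\label{known}
\begin{enumerate}
\item {\rm\cite[\S2]{max}} If $L\ne k,F$ is algebraically closed of finite
transcendence degree over $k$, then $G_{\{F,L\}|k}$ is a maximal open subgroup.
If $n$ is countably infinite, there are no other maximal open subgroups.
\item {\rm\cite[Theorem 2.9]{repr}} If $n<\infty$, every non-trivial closed
normal subgroup of $G$ contains $G^\circ$.
\end{enumerate}
\end{theorem}

{\sl From now on $1\le n<\infty$, and $\kappa=\#k=\#F$.} Part (1) then gives
$n-1$ conjugacy classes of maximal open subgroups. The preimages under $\chi$ of
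the subgroups of prime index are maximal too. Question 1 in \cite[\S2]{max} asks
whether this list is complete; I know of no further example in the literature.

Call a subgroup of $G$ {\sl small} if it is generated by a compact open subgroup
and fewer than $\kappa$ further elements. Every compactly generated open
subgroup is small. An action on an infinite set is {\sl highly transitive} if,
for every $r$, it is transitive on ordered $r$-tuples of distinct points. The
stabilizers of points in such an action are maximal subgroups.

\begin{theorem}\label{main}
Let $P\subset G$ be a small subgroup and $H\subseteq P$ an open subgroup. There
are $2^\kappa$ pairwise non-conjugate open subgroups $M\subset G$ such that
$M\cap P=H$ and the action of $G$ on $G/M$ is faithful and highly transitive.
\end{theorem}

\begin{corollary}\label{count}
Each of the groups $G$ and $G^\circ$ has exactly $2^\kappa$ conjugacy classes of
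maximal open subgroups. For $G$, there are $2^\kappa$ classes whose members
neither contain $G^\circ$ nor preserve an algebraically closed intermediate
field other than $k$ and $F$.
\end{corollary}

\begin{corollary}\label{two}
Every open subgroup of a small subgroup is the intersection of two maximal open
subgroups of $G$. In particular, this holds for $G_{F|K}$ whenever $K|k$ is
finitely generated and $\overline K=F$.
\end{corollary}

Several ideas of the proof have predecessors. Maximal subgroups of infinite index
were obtained from free subgroups of linear groups by Margulis and Soifer
\cite{ms}; see \cite{ggs} for later developments. The construction of highly
transitive actions by successive free extensions is familiar for countable
groups, cf.\ \cite{ho,flms}, and \S\ref{s-max} follows this pattern. Those
results draw their freeness from linearity or from a given action on a hyperbolic
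space or a tree. Here the main task is to produce the freeness, relative to an
arbitrary small $P$.

Galois theory and ramification were used to prove independence of iterated
algebraic functions in \cite{odoni,white,cg}. The passage from short paths to
long ones in Proposition \ref{forest} is modelled on the treatment of locally
alternating groups by Burger and Mozes \cite[\S3.3]{bm}. No result of these
papers is used below.

\section{Generic projections}\label{s-proj}

In \S\S\ref{s-proj}--\ref{s-paths} we fix a small subgroup $P$ and a compact open
subgroup $V=G_{F|K}\subseteq P$. Compact open subgroups are commensurable, so
$P=\langle V,{\mathcal S}\rangle$ for a set ${\mathcal S}={\mathcal S}^{-1}\ni1$
of cardinality $<\kappa$. Let $X$ be a smooth projective model of $K|k$, and let
$\cX=X_1\sqcup X_2$ be the union of two copies of $X$.

A {\sl generic point} of an irreducible $n$-dimensional $k$-variety is a
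$k$-embedding $a$ of its function field into $F$. We write $k(a)$ for its image,
$G_a=G_{F|k(a)}$, and $G_{a,b}=G_a\cap G_b$, etc. The generic points of a given
variety form one $G$-orbit. The {\sl locus} of a tuple of generic points is the
Zariski closure over $k$ of its image in the product of the varieties.

Let $\cE$ be the set of generic points of $X_1$ and of $X_2$. Then
$\cE=Ga_1\sqcup Ga_2$, where $a_e$ is the tautological point of $X_e$ and
$G_{a_e}=V$. Define a $G$-invariant equivalence relation on $\cE$ by
$$ga_e\sim g'a_{e'}\iff gP=g'P .$$
The loci $T\subset X_e\times X_{e'}$ of the pairs $(a_e,\rho a_{e'})$, for
$\rho\in{\mathcal S}$ and $e,e'\in\{1,2\}$, will be called {\sl basic
correspondences}. Their set is stable under transposition. One has $a\sim b$ if
and only if there is a {\sl chain} $a=b_0,b_1,\dots,b_l=b$ in which every
$(b_{j-1},b_j)$ is a generic point of a basic correspondence.

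For each basic $T$ choose a dense open set $U_T\subseteq X_e$ such that
$T\cap(U_T\times X_{e'})$ is finite \'etale over $U_T$ and \'etale over
$X_{e'}$. We distinguish two cases.
\begin{itemize}
\item[(A)] ${\rm tr.deg}(k|{\mathbb Q})$ is infinite, hence equal to $\kappa$.
Put $m=4$.
\item[(B)] ${\rm tr.deg}(k|{\mathbb Q})$ is finite, so ${\mathcal S}$ is finite.
Let $m\ge4$ bound the degrees of the projections of all basic correspondences.
\end{itemize}

\subsection{The family}
Choose very ample line bundles $\cL_e$ on $X_e$ such that the degrees $d_e$ of
$\cL_e^{4}$ are distinct and $\ge m+2$. Let $\cL$ be the resulting bundle on
$\cX$. Consider sections
$$t,t'\in H^0(\cX,\cL),\qquad s_0=t\,t'^3,\qquad
s_i=s_i^*+\lambda_i\,t^2t'^2\quad(1\le i\le n),$$
where $s_i^*\in H^0(\cX,\cL^4)$ and $\lambda_i$ is a constant on each $X_e$. Fix
bases of the spaces $H^0(X_e,\cL_e)$ and $H^0(X_e,\cL_e^4)$. Denote by $\theta$
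the tuple of coordinates of $t,t'$, and by $\lambda$ the tuple formed by the
coordinates of the $s_i^*$ and the values of the $\lambda_i$. The entries of
$(\theta,\lambda)$ are the {\sl parameters}. The redundant parameters $\lambda_i$
are needed in Lemma \ref{irrational}. Put
$$f=(s_0:\dots:s_n),\qquad D=\{t=0\},\qquad D'=\{t'=0\},\qquad
\cX^\circ=\{s_0\ne0\}.$$
Let $D_e,D'_e$ be the parts of $D,D'$ in $X_e$, and let
$\phi=(s_1/s_0,\dots,s_n/s_0):\cX^\circ\to{\mathbb A}^n={\mathbb P}^n
\smallsetminus\Pi$, where $\Pi$ is the hyperplane at infinity.

\begin{lemma}\label{general}
For $(\theta,\lambda)$ outside a hypersurface $Z$ the following holds.
\begin{enumerate}
\item $D$ and $D'$ are smooth and have no common component, and
$f:\cX\to{\mathbb P}^n$ is a finite morphism. Thus $f^*\Pi=D+3D'$.
\item For each $e$, the inertia of $f|_{X_e}$ at any prime divisor $\ne\Pi$ is
trivial or generated by a transposition. The monodromy group of $f|_{X_e}$ is
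${\mathfrak S}_{d_e}$.
\item In case {\rm(B)}, let $Y\to X_e$ and $Y'\to X_{e'}$ be connected \'etale
covers of degree $\le m!$. The pairs $(y,y')\in Y\times Y'$ lying over two
distinct points of $\cX^\circ$ with the same image under $\phi$ form an
irreducible variety.
\end{enumerate}
Moreover, there is an integer $\delta$ with the following properties.
\begin{enumerate}\setcounter{enumi}{3}
\item Whenever {\rm(1)} holds, the preimage under $f$ of the branch divisor has
$\cL$-degree $\le\delta$.
\item For any $\theta$ and any $\xi\in\cX^\circ(k)$, the set
$\Lambda(\theta,\xi)$ of those $\lambda$ for which $\phi$ is not \'etale at some
point of $\phi^{-1}(\phi(\xi))$ lies in a hypersurface of degree $\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) is Bertini's theorem. The conditions verified below are
constructible in $(\theta,\lambda)$, so we may fix $\theta$ and take
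$\phi_1,\dots,\phi_n$ general in the space $W=s_0^{-1}H^0(\cX,\cL^4)$ of
functions on $\cX^\circ$. Taking products of sections of $\cL$, one sees that $W$
surjects onto the values at any four distinct points, and onto the $1$-jets at
any two distinct points.

(2) Let $J=d\phi_1\wedge\dots\wedge d\phi_n$. The scheme $\{J=0\}$ in
$\cX^\circ\times W^n$ is locally the pull-back of the determinantal hypersurface
under a smooth morphism. It is therefore reduced, and so is its general fibre
over $W^n$, the characteristic being zero. Hence the ramification indices along
divisors of $\cX^\circ$ are $\le2$. For $\xi\ne\xi'$ the equations
$\phi(\xi)=\phi(\xi')$, $J(\xi)=J(\xi')=0$ have codimension $n+2$ in $W^n$. So
for general $\phi$ such pairs form a set of dimension $\le n-2$, and a general
point of a branch divisor in ${\mathbb A}^n$ has only one ramified preimage. This
proves the first claim. By purity of the branch locus and the simple
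connectedness of ${\mathbb A}^n$, the monodromy group is generated by these
inertia groups. A transitive group generated by transpositions is symmetric.

(3) There are finitely many such covers, as $\pi_1(X)$ is topologically finitely
generated \cite[X.2.9]{sga}. Consider the irreducible $2n$-dimensional variety of
pairs $(y,y')$ lying over distinct points $\xi,\xi'\in\cX^\circ$. The functionals
$\psi\mapsto\psi(\xi)-\psi(\xi')$ define a morphism from it to
${\mathbb P}(W^\vee)$. This morphism has finite fibres, since four points impose
independent conditions on $W$. Our variety is the preimage of a general linear
subspace of codimension $n$. By Bertini's theorem \cite[Th\'eor\`eme 6.10]{jou},
the preimage in an irreducible variety of a general linear subspace, of
codimension less than the dimension of the image, is irreducible.

(4) This preimage lies in the support of $f^*f_*R$, where the ramification
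divisor $R$ has class $K_{\cX}+(n+1)c_1(\cL^4)$. The degree of $f^*f_*R$ does not
depend on the parameters.

(5) The condition $J(\xi)=0$ is non-trivial. For each $\xi'\ne\xi$ the equations
$\phi(\xi')=\phi(\xi)$, $J(\xi')=0$ have codimension $n+1$, while $\xi'$ varies
in dimension $n$. So $\Lambda(\theta,\xi)$ is not dense. These sets are the
fibres of one constructible family, and noetherian induction bounds the degrees
of their closures.
\end{proof}

\subsection{The choice of parameters}
Let $k_{00}\subset k$ be a field of definition of $X$, the bundles $\cL_e$, the
chosen bases, the hypersurface $Z$, all basic correspondences $T$, and all
irreducible components of the complements of the sets $U_T$.

In case (A) we can take ${\rm tr.deg}(k_{00}|{\mathbb Q})<\kappa$. Put $p=\infty$
and $k_0=\overline{k_{00}}$, and choose the parameters algebraically independent
over $k_0$. Call a field $k'$ with $k_0\subseteq k'\subseteq k$ {\sl $p$-closed}
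if it is algebraically closed.

In case (B) take $k_{00}$ finitely generated with $\overline{k_{00}}=k$. Choose a
prime $p>\max(m,d_1,d_2,\delta,\deg Z)$, and let $k_0$ be the fixed field of a
Sylow pro-$p$ subgroup of ${\rm Gal}(k|k_{00})$. Call every field between $k_0$
and $k$ {\sl $p$-closed}. As parameters take $p$-th roots of distinct rational
primes which are unramified in the number field
$k_{00}\cap\overline{\mathbb Q}$. These primes are independent in
$k_{00}^\times/k_{00}^{\times p}$. They remain so in $k_0^\times/k_0^{\times p}$,
because finite subextensions of $k_0|k_{00}$ have degree prime to $p$. Also $k_0$
contains the $p$-th roots of unity, so Kummer theory applies.

For a set $\Theta$ of parameters, let $k_0\langle\Theta\rangle$ be the smallest
$p$-closed field containing it. In both cases we have the following properties.
\begin{itemize}
\item[(a)] If a closed set is defined over a $p$-closed field and has fewer than
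$p$ irreducible components (over $k$), then each component is defined over that
field.
\item[(b)] The parameters outside $\Theta$ satisfy no non-trivial polynomial
equation of degree $<p$ over $k_0\langle\Theta\rangle$.
\item[(c)] If $\Theta$ consists of all parameters but one, then the remaining
parameter has at least three conjugates under
${\rm Aut}(k|k_0\langle\Theta\rangle)$.
\end{itemize}
By (b), our parameters lie outside $Z$. We fix them, and hence $f$, and put
$k_1=k_0\langle\theta\rangle$.

By (a), the components of each of the four divisors $D_1,D_2,D'_1,D'_2$ are
defined over the $p$-closed field generated by the coordinates of its own
equation. In particular they are defined over $k_1$. On the other hand:
\begin{itemize}
\item[(d)] None of these four divisors contains a non-empty closed set defined
over the $p$-closed field generated by the coordinates of the other three
equations.
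\end{itemize}
Indeed, by (b) the coordinates of its equation are linearly independent over that
field. So all basis sections of $\cL_e$ would vanish on such a set.

\begin{lemma}\label{irrational}
Let $S\ne\Pi$ be a prime divisor in ${\mathbb P}^n$.
\begin{enumerate}
\item For each $e$, some component of $f^{-1}(S)\cap X_e$ is not defined over
$k_1$.
\item If some component of $f^{-1}(S)$ is defined over $k_1$, then $S$ is not a
branch divisor of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We work on $X_e$. Let $h$ be an equation of $S\cap{\mathbb A}^n$, and choose
$i$ with $\partial_ih\ne0$. If the claim fails, the divisor of $h(\phi)$ is
defined over $k_1$. By (c) there is $\sigma\in{\rm Aut}(k|k_1)$ which sends
$\lambda_i$ to $\lambda_i+\varepsilon$, $\varepsilon\neq0$, and fixes all other
parameters. It replaces $\phi_i$ by $\phi_i+\varepsilon t/t'$, fixes the other
$\phi_j$, and multiplies $h(\phi)$ by a constant $c$. By Taylor's formula,
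$$(ch-h^\sigma)(\phi)=\sum_{j\ge1}\frac{\varepsilon^j}{j!}
\Bigl(\frac t{t'}\Bigr)^j(\partial_i^jh^\sigma)(\phi).$$
A component of $D'_e$ maps onto $\Pi$ with ramification index $3$. Along it,
$q(\phi)$ has order $-3\deg q$ for every non-zero polynomial $q$, and $t/t'$ has
order $-1$. So the term $j=1$ has order $-1-3\deg\partial_ih$, and all other
terms have larger order. But the left-hand side is zero or has order divisible
by $3$, a contradiction.

(2) Suppose $S$ is a branch divisor and $B\subseteq f^{-1}(S)$ is a component
defined over $k_1$. By Lemma \ref{general}(4), $\deg B\le\delta<p$. Cutting $B$
by $n-1$ general hyperplanes over $k_1$ and applying (a), we find a $k_1$-point
$\xi\in B\cap\cX^\circ$. Then $\lambda\in\Lambda(\theta,\xi)$. The closure of
this set is defined over $k_1$. So, by Lemma \ref{general}(5), it lies in a
hypersurface of degree $\le\delta$ defined over $k_1$. This contradicts (b).
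\end{proof}

\section{Valuations and inertia}\label{s-val}

In what follows, $v$ denotes a valuation of $F$, trivial on $k$, whose residue
field has transcendence degree $n-1$. For $a\in\cE$ let $c_v(a)\subset\cX$ be the
centre of $v\circ a$. Let $I_v(a)\subset G_a$ be the inertia group of $v$ over
$k(a)$, and define $I_v(f(a))$ in the same way. These groups are procyclic. Every
prime divisor on the component of $\cX$ carrying $a$ equals $c_v(a)$ for some
$v$.

Let $\Fib(a)=\{b\in\cE\mid f(b)=f(a)\}$. The points of
$\Fib(a)\smallsetminus\{a\}$ on $X_1$ and those on $X_2$ form the two {\sl blocks
at $a$}. Each block has at least $m+1\ge5$ elements and is preserved by $G_a$.

Suppose that $c_v(a)$ is a prime divisor, with image $S$ in ${\mathbb P}^n$. By
ramification theory, $b\mapsto c_v(b)$ maps $\Fib(a)$ onto the set of components
of $f^{-1}(S)$. The length of the $I_v(f(a))$-orbit of $b$ is the ramification
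index of $f$ along $c_v(b)$.

\begin{lemma}\label{order3}
Let $c_v(a)$ be a prime divisor and $\tau$ a generator of $I_v(a)$. If
$c_v(a)\subseteq D$, then $\tau$ acts with order $3$ on each block at $a$.
Otherwise $\tau^2$ acts trivially on $\Fib(a)$.
\end{lemma}
\begin{proof}
If $c_v(a)\subseteq D$, then $I_v(a)=I_v(f(a))$. Its orbits on $\Fib(a)$ have
length $1$ or $3$, and length $3$ occurs on both $X_1$ and $X_2$. If
$c_v(a)\subseteq D'$, then $I_v(a)$ has index $3$ in $I_v(f(a))$, so it acts
trivially. In the remaining case apply Lemma \ref{general}(2).
\end{proof}

\begin{lemma}\label{transport}
Let $a\sim b$. The locus of $(a,b)$ is defined over $k_0$. If $c_v(a)$ is a prime
divisor, then the following holds.
\begin{enumerate}
\item If $c_v(a)$ is defined over a $p$-closed field $k'$, so is $c_v(b)$.
\item If $c_v(a)$ is not defined over $k_0$, then $c_v(b)$ is a prime divisor not
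defined over $k_0$, and $I_v(a)=I_v(b)$, $v(k(a)^\times)=v(k(b)^\times)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a chain $a=b_0,\dots,b_l=b$. The locus of $(b_0,\dots,b_j)$ is a component
of the fibre product of the locus of $(b_0,\dots,b_{j-1})$ with a basic
correspondence. It dominates the first factor, and there are fewer than $p$ such
components. By (a) and induction all these loci are defined over $k_0$, and hence
so is the locus of $(a,b)$.

Let $Y_j$ be the normalization of $X$ in the extension $k(b_0,\dots,b_j)|k(a)$.
The morphisms $Y_j\to Y_{j-1}$ are finite of degree $<p$ and defined over $k_0$.
The centre of $v$ on $Y_j$ is a component of the preimage of its centre on
$Y_{j-1}$. In the situation of (1) it is therefore, by (a), a prime divisor
defined over $k'$. The rational map $Y_l\dashrightarrow\cX$ given by $b$ is
defined over $k_0$ and regular in codimension one. This proves (1).

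For (2) we may assume that $(a,b)$ is a generic point of a basic correspondence
$T$. The divisor $c_v(a)$ meets $U_T$, since the components of the complement are
defined over $k_0$. So the centre of $v$ on $T$ is a divisor, at whose generic
point both projections are \'etale. Hence $c_v(b)$ is a divisor, and $k(a,b)$ is
unramified at $v$ over both $k(a)$ and $k(b)$. Finally, $c_v(b)$ is not defined
over $k_0$, by (1) with $a$ and $b$ interchanged.
\end{proof}

Combining this lemma with (d), we obtain the following.
\begin{itemize}
\item[(e)] If $a\sim b$ and $c_v(a)$ is a component of $D_e$, then $c_v(b)$ is a
prime divisor defined over $k_1$. It is either a component of $D_e$, or not
contained in $D\cup D'$.
\end{itemize}

The next lemma is an algebraic relative of the classical theorems on functions
sharing several values.

\begin{lemma}\label{sharing}
Let $a\sim b$. Suppose that, for every $v$, the centre $c_v(a)$ is a component of
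$D$ if and only if $c_v(b)$ is. Then $a=b$.
\end{lemma}
\begin{proof}
By (e), $a$ and $b$ lie on the same $X_e$. Write $t=\sum_j\theta_jy_j$ in the
chosen basis of $H^0(X_e,\cL_e)$. Fix $j$, and put $\eta=y_j/t$, a non-constant
function. By (c), there is $\sigma\in{\rm Aut}(k|k_0)$ with
$t^\sigma=t+\varepsilon y_j$, for at least two different $\varepsilon\ne0$. The
locus of $(a,b)$ is defined over $k_0$, so the hypothesis holds for $D_e^\sigma$
as well as for $D_e$. The function $\psi=1+\varepsilon\eta$ has divisor
$D_e^\sigma-D_e$.

We claim that $v(\psi(a))=v(\psi(b))$ whenever $c_v(a)$ is a prime divisor. If
$c_v(a)$ is defined over $k_0$, then so is $c_v(b)$, and both values are zero by
(d). Otherwise the claim follows from Lemma \ref{transport}(2) and the
hypothesis, since $D_e$ and $D_e^\sigma$ are reduced.

Thus $\psi(b)/\psi(a)$ has no zeros or poles on the normalization of $X$ in
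$k(a,b)|k(a)$. So it is a constant $c$, that is,
$\eta(b)=c\,\eta(a)+(c-1)/\varepsilon$. As $\eta(a)\notin k$, neither $c$ nor
$(c-1)/\varepsilon$ depends on $\varepsilon$. Hence $c=1$ and $\eta(a)=\eta(b)$.
This holds for all $j$, and $\cL_e$ is very ample, so $a=b$.
\end{proof}

\section{Stabilizers of paths}\label{s-paths}

We say that a group acting on a finite set $\cB$ is {\sl full} on $\cB$ if its
image contains the alternating group of $\cB$.

\begin{lemma}\label{full}
Let a compact group $\Gamma$ act continuously on a finite set $\cB$,
$\#\cB\ge5$, and be full on it.
\begin{enumerate}
\item A subnormal subgroup of $\Gamma$ acts on $\cB$ trivially or is full.
\item The intersection of a full subnormal subgroup and a full normal subgroup is
full. So is any intersection of closed full normal subgroups.
\item Let $\Gamma$ be full on another set $\cB'$, $\#\cB'\ge5$. If the kernel of
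the action on $\cB'$ is not full on $\cB$, then the two actions have the same
kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the simplicity of the alternating group. The intersection
of two full normal subgroups contains their commutator, which is full. Now (2)
follows by induction along a subnormal series, and by compactness. In (3), the
kernel on $\cB'$ is trivial on $\cB$ by (1). So the image on $\cB$ is a
non-abelian quotient of an alternating or symmetric group on $\cB'$, and must be
the quotient by the trivial subgroup.
\end{proof}

For $a\in\cE$, let $N(a)$ be the pointwise stabilizer of the $\sim$-class of $a$,
and $R(a)$ that of $\Fib(a)$. Both are closed normal subgroups of $G_a$. In case
(B) we shall use the following remark.
\begin{itemize}
\item[(f)] Every composition factor of a finite quotient of a closed subgroup of
$G_a/N(a)$ has order $\le m!$.
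\end{itemize}
Indeed, filter $G_a$ by the pointwise stabilizers of the sets of points joined to
$a$ by chains of length $\le l$. Each successive quotient embeds in a product of
copies of ${\mathfrak S}_m$.

\begin{lemma}\label{short}
Let $\cB$ be a block at $a$. Then $N(a)$ is full on $\cB$. If $b\sim a$ and
$b\ne a$, then $N(a)\cap R(b)$ is also full on $\cB$.
\end{lemma}
\begin{proof}
The group $G_{f(a)}$ acts on the two parts of $\Fib(a)$ as
${\mathfrak S}_{d_1}$ and ${\mathfrak S}_{d_2}$. Since $d_1\ne d_2$, Lemma
\ref{full}(3) shows that its image contains the product of the two alternating
groups. Hence $G_a$ is full on $\cB$. Choose $v$ such that $c_v(a)$ is a
component of $D$. By (d) and Lemma \ref{transport}(2), $I_v(a)\subseteq N(a)$.
By Lemma \ref{order3}, $N(a)$ is non-trivial on $\cB$, hence full.

Suppose the second claim fails. By Lemma \ref{full}(2),(3), the group $N(a)=N(b)$
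has the same kernel on $\cB$ and on some block $\cB'$ at $b$. Let $c_v(a)$ be a
component of $D$. Then $c_v(b)$ is a prime divisor, and $I_v(b)=I_v(a)\subseteq
N(a)$ acts through a group of order $3$ on $\cB$, hence on $\cB'$. By Lemma
\ref{order3}, $c_v(b)$ is a component of $D$. The converse holds by symmetry, so
$a=b$ by Lemma \ref{sharing}. This is a contradiction.
\end{proof}

\begin{lemma}\label{move}
Let $b'\in\Fib(b)\smallsetminus\{b\}$. Let $c_v(b)$ be a prime divisor defined
over $k_1$ and not contained in $D\cup D'$. After replacing $v$ by a translate
under $N(b)$, we can achieve that $c_v(b')$ is a prime divisor not defined over
$k_1$, and that $I_v(b)=I_v(b')\subseteq R(b)$.
\end{lemma}
\begin{proof}
Put $S=f(c_v(b))$. By Lemma \ref{irrational}(1), there is $b''\in\Fib(b)$, on the
same component of $\cX$ as $b'$, such that $c_v(b'')$ is not defined over $k_1$.
Clearly $b''\ne b$. By Lemma \ref{short}, some $g\in N(b)$ sends $b''$ to $b'$.
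Replace $v$ by $v\circ g^{-1}$. The assertion on inertia holds because, by Lemma
\ref{irrational}(2), $f$ is unramified over $S$.
\end{proof}

\begin{lemma}\label{four}
Let $a\sim b$, $f(b)=f(b')$ and $b'\sim a'$, where $a\ne b\ne b'\ne a'$. Put
$N=N(b)\cap R(b)\cap N(b')$. Then $N\cap R(a')$ is full on each block $\cB$ at
$a$.
\end{lemma}
\begin{proof}
The groups $N$ and $N\cap R(a')$ are subnormal in $N(a)=N(b)$. So it suffices to
show that $N\cap R(a')$ acts non-trivially on $\cB$. Let $a$ lie on $X_e$.

Suppose first that there is $v$ for which $c_v(a)$ is a component of $D_e$ but
$c_v(b)$ is not. By (e), Lemma \ref{move} applies. The change of $v$ made there
affects neither $c_v(a)$ nor $c_v(b)$. By Lemma \ref{transport},
$$I_v(a)=I_v(b)=I_v(b')=I_v(a')\subseteq N,$$
and $c_v(a')$ is a prime divisor not defined over $k_1$. In particular
$c_v(a')\not\subseteq D$. By Lemma \ref{order3}, the square of a generator of
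this inertia group lies in $R(a')$ and has order $3$ on $\cB$, as required.

We may therefore assume:
\begin{equation}\tag{$*$}
\text{if $c_v(a)$ is a component of $D_e$, then so is $c_v(b)$.}
\end{equation}
In particular, the locus $T$ of $(a,b)$ lies in $X_e\times X_e$. It is defined
over $k_0$ and differs from the diagonal $\Delta$.

{\it Case {\rm(A)}.} By $(*)$, the set $T\cap(D_e\times D_e)$ contains the centre
on $T$ of some $v$, which has dimension $n-1$. But $D_e$ is a hyperplane section
generic over $k_0$. Passing through both coordinates of a point imposes two
conditions on a hyperplane if the point is in $T\smallsetminus\Delta$. It imposes
one condition if the point is in $T\cap\Delta$, a set of dimension $\le n-1$.
Hence $\dim T\cap(D_e\times D_e)\le n-2$, a contradiction.

{\it Case {\rm(B)}.} By Lemma \ref{short}, $N(b)\cap R(b)$ is full on $\cB$. Its
quotient by $N$ embeds in $G_{b'}/N(b')$, and the alternating group of $\cB$ has
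order $>m!$. So $N$ is full on $\cB$, by (f). By symmetry, $N$ is full on the
blocks at $a'$. Suppose that the lemma fails. By Lemma \ref{full}(2),(3), $N$ has
the same kernel on $\cB$ and on some block $\cB'$ at $a'$. We derive a
contradiction in four steps. The first two use only this last property, and so
apply to the reversed path $a',b',b,a$ as well.

1. {\it The group $G_{b,b',a'}$ fixes $a$.} An element $g$ of this group
normalizes $N$ and preserves $\cB'$. So $N$ has the same kernel on $\cB$ and on
$g\cB$. Suppose $ga\ne a$. As $ga\sim b\sim a$, Lemma \ref{short} shows that the
normal subgroup $N(a)\cap R(ga)$ of $N(a)$ is full on $\cB$. By Lemma
\ref{full}(2), so is $N\cap R(ga)$. But this group is trivial on $g\cB$, a
contradiction.

2. {\it The extension $k(a,b)|k(b)$ is unramified over all prime divisors of
$X$.} Let $c_v(b)$ be a prime divisor. If it is not defined over $k_0$, use Lemma
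\ref{transport}(2). Otherwise it is not contained in $D\cup D'$, by (d). We may
then change $v$ as in Lemma \ref{move}, without changing its restriction to
$k(a,b)$. Now $I_v(b)=I_v(b')=I_v(a')$, so this group fixes $a$ by step 1.

3. {\it One has $k(a)\subseteq k(b)$.} Let $\Phi$ and $\Phi'$ be the groups of
the Galois closures of $k(a,b)|k(b)$ and $k(a',b')|k(b')$. They are quotients of
$G_b/N(b)$ and $G_{b'}/N(b')$. By step 2 and purity, they correspond to \'etale
covers of $X$. Since $N(b)$ is transitive on the block containing $b'$, we have
$G_b=G_{b,b'}N(b)$. So $G_{b,b'}$ surjects onto $\Phi$, and likewise onto
$\Phi'$.

Suppose it does not surject onto $\Phi\times\Phi'$. By Goursat's lemma, it then
fails to surject onto $\Psi\times\Psi'$ for some simple quotients $\Psi$ of
$\Phi$ and $\Psi'$ of $\Phi'$. By (f), the corresponding \'etale Galois covers
$Y,Y'$ have degree $\le m!$. By Lemma \ref{general}(3), all points of
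$Y\times Y'$ over $(b,b')$ are generic points of one irreducible variety. So
$G_{b,b'}$ permutes them transitively, that is, it surjects onto
$\Psi\times\Psi'$. This is a contradiction.

Thus $G_{b,b'}$ surjects onto $\Phi\times\Phi'$, and so $G_{b,b',a'}$ surjects
onto $\Phi$. By step 1, $\Phi$ fixes $a$.

4. For each component $C$ of $D_e$ choose $v$ with $c_v(a)=C$, and put
$\iota(C)=c_v(b)$. By $(*)$, $\iota$ maps the finite set of components of $D_e$
to itself. By step 3, a divisor $c_v(b)$ determines $c_v(a)$. So $\iota$ is
injective, hence bijective, and the converse of $(*)$ holds too. Lemma
\ref{sharing} gives $a=b$, a contradiction.
\end{proof}

Let ${\mathcal G}$ be the bipartite graph whose vertices are the $\sim$-classes
and the fibres of $f$ in $\cE$. Its set of edges is $\cE$: the edge $a$ joins the
class of $a$ to $\Fib(a)$.

\begin{proposition}\label{forest}
The graph ${\mathcal G}$ has no cycles, and in particular no multiple edges.
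\end{proposition}
\begin{proof}
A {\sl path} from $b_0\in\cE$ will mean a sequence $\gamma=(b_0,\dots,b_{r-1})$
in which consecutive terms are distinct and
$$b_0\sim b_1,\quad f(b_1)=f(b_2),\quad b_2\sim b_3,\quad f(b_3)=f(b_4),\ \dots$$
Every path can be prolonged. For $1\le j\le r$ let $\Sigma_j$ be the class of
$b_{j-1}$ if $j$ is odd, and $\Fib(b_{j-1})$ if $j$ is even. Put
$\Sigma_0=\Fib(b_0)$. Let $C(\gamma)$ be the pointwise stabilizer of
$\Sigma_1\cup\dots\cup\Sigma_r$. Let $N_r(b_0)$ be the intersection of the groups
$C(\gamma)$ over all paths from $b_0$ with $r$ terms, and put
$N_0(b_0)=G_{b_0}$. These groups form a decreasing sequence of closed normal
subgroups of $G_{b_0}$.

We prove by induction on $r$ that, for every $b_0$, the group $N_r(b_0)$ is full
on each block $\cB$ at $b_0$. The case $r\le1$ is contained in Lemma \ref{short}.
For a path $\gamma$ with $r$ terms, $N_{r-1}(b_0)$ and $C(\gamma)$ are normal
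subgroups of the stabilizer of $\gamma$. By Lemma \ref{full}(1),(2) it suffices
to show that each $C(\gamma)$ is non-trivial on $\cB$. Indeed, the groups
$N_{r-1}(b_0)\cap C(\gamma)$ are then full and normal in $N_{r-1}(b_0)$, and
their intersection is $N_r(b_0)$.

For $r\le4$ this follows from Lemma \ref{four}. Let $r\ge5$. By induction, there
is $g\in N_{r-2}(b_2)$ with $gb_1\ne b_1$, and there is $h\in N_{r-1}(b_0)$
acting non-trivially on $\cB$. The element $g$ preserves $\Sigma_2$ and fixes
$\Sigma_3,\dots,\Sigma_r$ pointwise. The sequence $(b_0,b_1,gb_1,gb_0)$ is a
path, and $r-1\ge4$. So $h$ fixes $g\Sigma_0$ and $g\Sigma_1$ pointwise, as well
as $\Sigma_1,\dots,\Sigma_{r-1}$. Hence $g^{-1}h^{-1}g$ fixes
$\Sigma_0,\dots,\Sigma_{r-1}$ pointwise.

The commutator $hg^{-1}h^{-1}g$ therefore fixes $\Sigma_1,\dots,\Sigma_{r-1}$
pointwise and acts on $\cB$ as $h$ does. It also fixes $\Sigma_r$ pointwise,
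because $h$ preserves $\Sigma_r$ and $g$ is trivial on it. So it is an element of
$C(\gamma)$ which is non-trivial on $\cB$. This completes the induction.

A cycle in ${\mathcal G}$ would give a path $(b_0,\dots,b_r)$ with $b_r$ in a
block at $b_0$. But $N_r(b_0)$ fixes $b_r$ and is transitive on that block, which
is absurd.
\end{proof}

\section{Maximal open subgroups}\label{s-max}

By a {\sl pair} $(P,H)$ we mean a small subgroup $P$ and an open subgroup
$H\subseteq P$. A pair $(P',H')$ {\sl extends} $(P,H)$ if $P\subseteq P'$ and
$H'\cap P=H$. This relation is transitive.

Given $P$ and $V$, take $f$ as in \S\ref{s-proj}. Put $z=f(a_1)$ and $Q=G_z$.
Choose $u\in G$ with $uf(a_2)=z$, and set
$$u_1=1,\qquad u_2=u,\qquad P'=\langle P,Q,u\rangle .$$
The group $Q$ is compact and contains $u_1Vu_1^{-1}$ and $u_2Vu_2^{-1}$ as
subgroups of finite index. So $P'$ is generated by $P$ and finitely many
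elements. Since ${\mathcal G}$ has no multiple edges, $Q\cap P=V\ne Q$. Note that
$u$ and $P'$ depend only on $P$, $V$ and the choices made for them.

\begin{lemma}\label{extend}
Let $(P,H)$ be a pair, and let $g_{e,i}\in P$ for $e=1,2$ and $1\le i\le r$.
Suppose that, for each $e$, the cosets $g_{e,1}H,\dots,g_{e,r}H$ are distinct.
Let $V\subseteq P$ be a compact open subgroup fixing all these cosets. Then there
is an extension $(P',H')$ of $(P,H)$ such that $ug_{2,i}H'=g_{1,i}H'$ for all
$i$.
\end{lemma}
\begin{proof}
Let $H'$ be generated by $H$ and the elements
$$x_i(e,q,e')=g_{e,i}^{-1}\,u_e^{-1}q\,u_{e'}\,g_{e',i},\qquad
q\in Q,\quad e,e'\in\{1,2\},\quad 1\le i\le r.$$
The set of these elements is stable under inversion. The inclusion
$x_i(1,1,2)\in H'$ gives the required equality of cosets. It remains to prove
that $H'\cap P=H$.

Suppose that $w\in(H'\cap P)\smallsetminus H$. Write
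$w=h_0x^{(1)}h_1\cdots x^{(l)}h_l$ with $h_j\in H$,
$x^{(j)}=x_{i_j}(e_j,q_j,e'_j)$, and $l\ge1$ minimal. Regrouping, we get
$w=\pi_0\omega_1\pi_1\cdots\omega_l\pi_l$, where $\pi_j\in P$ and
$$\omega_j=u_{e_j}^{-1}q_ju_{e'_j},\qquad
\pi_j=g_{e'_j,i_j}\,h_j\,g_{e_{j+1},i_{j+1}}^{-1}\quad(0<j<l).$$
Put $w_j=\pi_0\omega_1\pi_1\cdots\omega_{j-1}\pi_{j-1}$, $b_j=w_ja_{e_j}$ and
$b'_j=w_j\omega_ja_{e'_j}$. Then $f(b_j)=f(b'_j)$ and $b'_j\sim b_{j+1}$. Also
$b'_l\sim b_1$, since $w\in P$. So $b_1,b'_1,\dots,b_l,b'_l$ is a closed walk in
${\mathcal G}$. By Proposition \ref{forest}, two consecutive edges in this list
coincide.

If $b_j=b'_j$, then $e_j=e'_j$ and $\omega_j\in V$. Hence
$x^{(j)}\in g_{e_j,i_j}^{-1}Vg_{e_j,i_j}\subseteq H$.

If $b'_j=b_{j+1}$, then $e'_j=e_{j+1}=:e$ and $\pi_j\in V$. Hence
$g_{e,i_j}H=\pi_jg_{e,i_{j+1}}H=g_{e,i_{j+1}}H$, so $i_j=i_{j+1}=:i$. It follows
that
$$x^{(j)}h_jx^{(j+1)}=x_i(e_j,\ q_ju_e\pi_ju_e^{-1}q_{j+1},\ e'_{j+1}).$$
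In both cases $l$ was not minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $P$ by $\langle P,Q\rangle$, we may assume that there is an element
$g\in(P\cap G^\circ)\smallsetminus H$. The set $G/H$ has cardinality $\le\kappa$.
So we can enumerate by the ordinals $\alpha<\kappa$ all couples of finite tuples
in $G/H$ of equal length.

For each function $\beta:\kappa\to\{0,1\}$ we construct pairs
$(P_\alpha,H_\alpha)$, $\alpha<\kappa$, each extending the previous ones. All
choices made in constructing $(P_\alpha,H_\alpha)$ will depend only on
$\beta|_\alpha$. We start with $(P,H)$ and take unions at limit ordinals. The
step from $\alpha$ to $\alpha+1$ consists of three extensions. In describing
them, we write $(\tilde P,\tilde H)$ for the current pair.
\begin{enumerate}
\item Adjoin to $\tilde P$ representatives of the entries of the $\alpha$-th
couple of tuples, leaving $\tilde H$ unchanged.
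\item If each of the two tuples has distinct entries modulo $\tilde H$, apply
Lemma \ref{extend} to them.
\item Take $V\subseteq\tilde H\cap g\tilde Hg^{-1}$ and the corresponding $u$,
independently of $\beta(\alpha)$. Apply Lemma \ref{extend} with $r=1$,
$g_{2,1}=1$ and $g_{1,1}=g^{\beta(\alpha)}$.
\end{enumerate}
Each step adds finitely many generators, so $P_\alpha$ is small for all
$\alpha<\kappa$. Put $M_\beta=\bigcup_\alpha H_\alpha$. This is an open subgroup,
and $M_\beta\cap P=H$.

Consider two tuples of equal length in $G/M_\beta$, each with distinct entries.
Lift them to $G/H$. The lifts have distinct entries modulo every $H_\alpha$, so
by (2) an element of $G$ carries one tuple to the other. The kernel of the action
on $G/M_\beta$ is a closed normal subgroup which does not contain $g\in G^\circ$.
By Theorem \ref{known}(2) it is trivial. In particular $G/M_\beta$ is infinite,
and the action is faithful and highly transitive.

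The element $u$ used in (3) at step $\alpha$ satisfies
$g^{-\beta(\alpha)}u\in M_\beta$. Since $g\notin M_\beta$, we have $u\in M_\beta$
if and only if $\beta(\alpha)=0$. Looking at the first place where two functions
differ, we see that the $2^\kappa$ groups $M_\beta$ are distinct. An open
subgroup has at most $\kappa$ conjugates, so they fall into $2^\kappa$ conjugacy
classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
There are $\kappa$ compact open subgroups, each of index $\le\kappa$, and every
open subgroup is a union of cosets of one of them. So $G$ has at most $2^\kappa$
open subgroups. Theorem \ref{main} gives $2^\kappa$ classes of maximal ones not
containing $G^\circ$. A maximal subgroup preserving an algebraically closed
intermediate field $L\ne k,F$ equals $G_{\{F,L\}|k}$, and this accounts for only
$n-1$ classes.

Let $M$ be as in Theorem \ref{main}. The image of $G$ in the symmetric group of
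$G/M$ is dense for the topology of pointwise convergence. So the closure of the
image of $G^\circ$ is a non-trivial closed normal subgroup of this symmetric
group, and hence is all of it. Thus $G^\circ$ is highly transitive on $G/M$, and
$M\cap G^\circ$ is maximal in $G^\circ$. By faithfulness, $M\cap G^\circ$ is not
normal in $G$, so its normalizer is $M$. Therefore non-conjugate groups $M$ give
non-conjugate groups $M\cap G^\circ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Given a pair $(P,H)$, carry out the construction from the proof of Theorem
\ref{main} for two subgroups $\tilde H^1,\tilde H^2$ of a common small group
$\tilde P$. Both are initially equal to $H$, and we treat them in turn at each
step. When one of them is enlarged, its intersection with the previous $\tilde P$
is unchanged, and the other lies in that $\tilde P$. So the equality
$\tilde H^1\cap\tilde H^2=H$ is preserved throughout. The two unions are the
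required maximal subgroups.
\end{proof}

\vspace{4mm}

{\sc Remarks.} 1. Corollary \ref{two} does not extend to all open subgroups. The
group ${\mathbb Q}^\times_+$ is free abelian of infinite rank, so it surjects
onto ${\mathbb Q}$, which has no maximal subgroups. The kernel of the resulting
surjection $G\to{\mathbb Q}$ is open and lies in no maximal subgroup.

2. By Bass--Serre theory, Proposition \ref{forest} implies that
$\langle P,Q\rangle$ is the amalgamated product $P\ast_VQ$. Thus every small
subgroup has a free complement over each of its compact open subgroups, inside a
larger small subgroup.

\vspace{4mm}

{\it Questions.} 1. The subgroups in Theorem \ref{main} are obtained by
transfinite recursion. Is there a maximal open subgroup, not containing $G^\circ$
and not of the form $G_{\{F,L\}|k}$, with an explicit geometric description?

2. The maximal subgroups containing $G^\circ$ correspond to those of the discrete
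group $G/G^\circ$, about which the present method gives no information. In
particular, it does not settle Rovinsky's question whether $G^\circ=\ker\chi$.

\end{document}
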